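\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sa}{sa}

\title{A short proof of the graph $a$-Tur\'an theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Choi and Yoon: for $1\le i\le n/2$, the Tur\'an graph~$T_r(n)$ is the unique $K_{r+1}$-free graph on~$n$ vertices with the largest $i$th $a$-number.
A single recurrence bounds the $a$-numbers of a graph in terms of the degrees along any ordering of its vertices, and the bound is exact for complete multipartite graphs.
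The theorem then follows by deleting vertices of minimum degree.
The proof uses only the definition of the $a$-numbers.
The same bound also yields the Erd\H{o}s--Stone theorem for $a$-numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work with finite simple graphs, and regard an edge as a set of two vertices.
The vertex set, edge set and number of edges of a graph~$G$ are denoted by~$V(G)$, $E(G)$ and~$e(G)$, and~$G[I]$ is the subgraph induced on~$I\subseteq V(G)$.
We call~$G$ \emph{$H$-free} if none of its subgraphs is isomorphic to~$H$.

For~$n,r\ge1$, divide~$n$ vertices as evenly as possible into~$r$ parts, some of which may be empty, and join all pairs that lie in different parts.
The result is the \emph{Tur\'an graph}~$T_r(n)$.
Extending work of Mantel~\cite{Mantel}, Tur\'an~\cite{Turan} showed that it has more edges than any other $K_{r+1}$-free graph of order~$n$.
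Zykov~\cite{Zykov} obtained the corresponding bound for cliques of any given size, and Erd\H{o}s and Stone~\cite{ES} found the asymptotic extension to other forbidden subgraphs.

This paper concerns the versions of these results for the $a$-numbers of Choi and Park~\cite{CP}.
Let~$\cE(G)$ be the family of all~$I\subseteq V(G)$ for which~$G[I]$ has no component of odd order.
The \emph{signed $a$-numbers} of the induced subgraphs of~$G$ are determined by three rules:
\begin{enumerate}[label=(\roman*)]
\item $\sa(G[\varnothing])=1$;
\item $\sa(G[I])=0$ if~$I\notin\cE(G)$;
\item $\sum_{J\subseteq I}\sa(G[J])=0$ if~$\varnothing\ne I\in\cE(G)$.
\end{enumerate}
For~$i\ge0$, the \emph{$i$th $a$-number} of~$G$ is
$$
a_i(G)=\sum_{\substack{I\subseteq V(G)\\ |I|=2i}}|\sa(G[I])|.
$$
Thus~$a_0(G)=1$ and~$a_1(G)=e(G)$.
By~\cite{CP}, $a_i(G)$ is the $i$th rational Betti number of the real toric manifold defined by the graph associahedron of~$G$.

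Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[{Choi and Yoon~\cite[Theorem~1.1]{CYturan}}]\label{thm:main}
For all~$n,r\ge1$ and~$i\ge0$, every $K_{r+1}$-free graph~$G$ of order~$n$ satisfies
$$
a_i(G)\le a_i(T_r(n)).
$$
When~$1\le i\le n/2$, the two sides are equal exactly when~$G\cong T_r(n)$.
\end{theorem}

The proof in~\cite{CYturan}, the only earlier one we know of, bounds~$a_i$ by an invariant~$\widehat a_i$ defined through the homology of locally semimodular posets.
It expands~$\widehat a_i$ in secant numbers and counts of independent sets, proves an inequality for~$\widehat a_i$ under Zykov symmetrization, balances the parts of a complete multipartite graph, and finally applies Tur\'an's theorem.

Our proof needs none of these steps and quotes no outside result.
Order the vertices of~$G$, and let~$d_k$ be the number of earlier neighbors of the $k$th vertex.
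We show in Theorem~\ref{thm:degree} that, for~$i\ge1$,
$$
a_i(G)\le\sum_{k=1}^n\sum_{t=1}^{d_k}w_{k-1-t},
$$
where the weights~$w_b\ge0$ depend only on~$n$, $i$ and~$b$, and that equality holds for complete multipartite graphs.
A $K_{r+1}$-free graph can be ordered so that no~$d_k$ exceeds its counterpart in~$T_r(n)$, and the inequality of Theorem~\ref{thm:main} follows at once.

The same bound gives the second theorem of~\cite{CYturan}.
Let~$\ex_i(n,H)$ be the largest value of~$a_i$ on $H$-free graphs of order~$n$.

\begin{theorem}[{Choi and Yoon~\cite[Theorem~1.2]{CYturan}}]\label{thm:es}
Fix~$i\ge1$ and a graph~$H$ of chromatic number~$r+1\ge2$.
Then
$$
\ex_i(n,H)=a_i(T_r(n))+o(n^{2i})\qquad(n\to\infty).
$$
\end{theorem}

Several ideas below come from earlier work.
Sets that contain an edge were used in~\cite{CYturan} to define~$\widehat a_i$.
Our recurrence extends the edge-addition identity for~$\widehat a_i$ in~\cite[Lemma~3.2]{CYturan}, and our weights occur in the balancing step~\cite[Lemma~4.1]{CYturan}.
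Reconnected complements were introduced by Carr and Devadoss~\cite{CD}, and Choi and Yoon~\cite{CYdecomp} used them to prove that~$a_i$ is monotone.
Treating the atoms of a poset one at a time is the idea behind the recursive atom orderings of Bj\"orner and Wachs~\cite{BW}.
Deleting a vertex of minimum degree is a classical way to prove Tur\'an's theorem.
What we add is a recurrence that applies to the $a$-numbers themselves, and the order of the edges that turns it into a sharp degree bound.

We proceed as follows.
The recurrence is proved in Section~\ref{sec:rec} and the degree bound in Section~\ref{sec:degree}.
Sections~\ref{sec:main} and~\ref{sec:es} deduce Theorems~\ref{thm:main} and~\ref{thm:es}, respectively.

\section{A recurrence for graph $a$-numbers}\label{sec:rec}

A \emph{marked graph} is a pair~$(G,F)$ with~$F\subseteq E(G)$; the edges in~$F$ are called \emph{marked}.
We write~$(G,F)\subseteq(G',F')$ if~$V(G)=V(G')$, $E(G)\subseteq E(G')$ and~$F\subseteq F'$.

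\begin{definition}\label{def:mu}
Let~$\mu_{G,F}$ be the function on subsets of~$V(G)$ that vanishes outside~$\cE(G)$ and satisfies, for every~$I\in\cE(G)$,
\begin{equation}\label{eq:mu}
\sum_{J\subseteq I}\mu_{G,F}(J)=
\begin{cases}
0&\text{if $I$ contains a marked edge},\\
1&\text{otherwise}.
\end{cases}
\end{equation}
These conditions determine~$\mu_{G,F}(I)$ uniquely, by induction on~$|I|$.
For~$i\ge0$, put
$$
a_i(G,F)=(-1)^i\sum_{\substack{I\subseteq V(G)\\|I|=2i}}\mu_{G,F}(I).
$$
\end{definition}

We have~$a_0(G,F)=1$, and~$a_i(G,\varnothing)=0$ for~$i\ge1$.
Every nonempty member of~$\cE(G)$ contains an edge of~$G$, so
\begin{equation}\label{eq:all-marked}
\mu_{G,E(G)}(I)=\sa(G[I]).
\end{equation}

Let~$e$ be an unmarked edge of~$(G,F)$.
The \emph{reconnected complement}~$G^*_e$ is the graph on~$V(G)\setminus e$ in which two vertices are adjacent if they are adjacent in~$G$ or if each has a neighbor in~$e$.
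We define
$$
(G,F)/e=(G^*_e,F_e),\qquad
F_e=\{f\in E(G^*_e)\mid e\cup f\text{ contains an edge of }F\}.
$$

\begin{proposition}\label{prop:rec}
For~$e\in E(G)\setminus F$ and~$i\ge1$,
$$
a_i(G,F\cup\{e\})=a_i(G,F)+a_{i-1}\bigl((G,F)/e\bigr).
$$
\end{proposition}

\begin{proof}
We first check two facts about a set~$I$ with~$e\subseteq I\subseteq V(G)$.
\begin{enumerate}[label=(\alph*)]
\item $I\in\cE(G)$ if and only if~$I\setminus e\in\cE(G^*_e)$.
\item If~$I\in\cE(G)$, then~$I$ contains an edge of~$F$ if and only if~$I\setminus e$ contains an edge of~$F_e$.
\end{enumerate}
Fact~(a) is a case of~\cite[Proposition~4.1]{CYdecomp}.
To see it, let~$Q$ be the vertex set of the component of~$G[I]$ containing~$e$.
The new edges of~$G^*_e[I\setminus e]$ lie inside~$Q\setminus e$, and they let a path in~$G[Q]$ bypass~$e$.
So passing from~$G[I]$ to~$G^*_e[I\setminus e]$ replaces the component~$Q$ by~$Q\setminus e$, or removes it if~$Q=e$, and leaves the other components unchanged.

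In~(b), the ``if'' part is the definition of~$F_e$.
Conversely, let~$f\in F$ with~$f\subseteq I$.
If~$f\cap e=\varnothing$, then~$f\in F_e$.
Otherwise~$f\setminus e$ is a single vertex~$x$.
By~(a), $x$ has a neighbor~$y$ in~$G^*_e[I\setminus e]$, and then~$\{x,y\}\in F_e$.

Now define
$$
\nu(I)=
\begin{cases}
\mu_{G,F}(I)-\mu_{G^*_e,F_e}(I\setminus e)&\text{if }e\subseteq I,\\
\mu_{G,F}(I)&\text{otherwise}.
\end{cases}
$$
By~(a), $\nu$ vanishes outside~$\cE(G)$.
Let~$I\in\cE(G)$.
If~$e\not\subseteq I$, then~$\sum_{J\subseteq I}\nu(J)$ is the right side of~\eqref{eq:mu}, which is the same for~$F$ and~$F\cup\{e\}$.
If~$e\subseteq I$, then~(a), (b) and~\eqref{eq:mu} give
$$
\sum_{J\subseteq I}\nu(J)
=\sum_{J\subseteq I}\mu_{G,F}(J)-\sum_{J\subseteq I\setminus e}\mu_{G^*_e,F_e}(J)=0.
$$
Hence~$\nu=\mu_{G,F\cup\{e\}}$.
Sum over the sets of size~$2i$ and multiply by~$(-1)^i$.
\end{proof}

Marking the edges~$e_1,\dots,e_m$ of~$F$ one at a time, in any order, we obtain
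\begin{equation}\label{eq:sum}
a_i(G,F)=\sum_{j=1}^m a_{i-1}\bigl((G,\{e_1,\dots,e_{j-1}\})/e_j\bigr)
\qquad(i\ge1).
\end{equation}

\begin{lemma}\label{lem:mono}
The following hold for every~$i\ge0$.
\begin{enumerate}
\item If~$(G,F)\subseteq(G',F')$, then~$0\le a_i(G,F)\le a_i(G',F')$.
\item $a_i(G,E(G))=a_i(G)$.
\end{enumerate}
In particular, $a_i(G)\le a_i(G')$ whenever~$G$ is a spanning subgraph of~$G'$.
\end{lemma}

\begin{proof}
We prove~(1) by induction on~$i$, the case~$i=0$ being trivial.
List the edges of~$F'$ with those of~$F$ first, and expand both numbers by~\eqref{eq:sum}.
By induction, all terms are nonnegative.
For~$D\subseteq F$ and~$e\in F\setminus D$, the definitions give~$(G,D)/e\subseteq(G',D)/e$.
So, again by induction, each term of the first sum is at most the corresponding term of the second.

For~(2), let~$|I|=2i$.
Applying~(1) and~\eqref{eq:all-marked} to~$G[I]$ with all edges marked gives~$(-1)^i\sa(G[I])\ge0$.
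Now sum over~$I$ and use~\eqref{eq:all-marked} for~$G$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:mono} reproves the sign rule of~\cite{CP} and, for spanning subgraphs, the monotonicity theorem of~\cite{CYdecomp}.
The invariant~$\widehat a_i(G)$ of~\cite{CYturan} is~$a_i(K_n,E(G))$, where~$K_n$ is the complete graph on~$V(G)$, but we do not use this.
\end{remark}

\section{A degree bound for graph $a$-numbers}\label{sec:degree}

For~$0\le b\le m$, let~$S_{m,b}$ be obtained from~$K_m$ by deleting all edges inside a set of~$b$ vertices.
We note that
\begin{equation}\label{eq:split}
a_j(K_m,E(S_{m,b}))=a_j(S_{m,b})\qquad(j\ge0).
\end{equation}
Indeed, a set containing an edge of~$S_{m,b}$ has a vertex adjacent to all the others, so it induces a connected subgraph.
A set containing no edge has no nonempty subset in~$\cE(S_{m,b})$.
Hence~$I\mapsto\sa(S_{m,b}[I])$ satisfies Definition~\ref{def:mu} for both~$(K_m,E(S_{m,b}))$ and~$(S_{m,b},E(S_{m,b}))$, and Lemma~\ref{lem:mono}(2) gives~\eqref{eq:split}.

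Given~$n\ge2$ and~$i\ge1$, we put
$$
w_b=a_{i-1}(S_{n-2,b})\qquad(0\le b\le n-2).
$$
For an ordering~$v_1,\dots,v_n$ of the vertices of a graph, the \emph{back degree}~$d_k$ is the number of neighbors of~$v_k$ among~$v_1,\dots,v_{k-1}$.

\begin{theorem}\label{thm:degree}
Let~$i\ge1$, and let~$G$ be a graph of order~$n\ge2$.
For every ordering of~$V(G)$,
$$
a_i(G)\le\sum_{k=1}^n\sum_{t=1}^{d_k}w_{k-1-t}.
$$
Equality holds if~$G$ is complete multipartite.
\end{theorem}

\begin{proof}
We apply~\eqref{eq:sum} to~$a_i(G)=a_i(G,E(G))$, marking the edges in rounds~$k=n,n-1,\dots,1$.
In round~$k$, we mark the edges~$\{u_1,v_k\},\dots,\{u_{d_k},v_k\}$ that join~$v_k$ to earlier vertices.
Let~$e=\{u_t,v_k\}$, and let~$F$ be the set of edges marked before~$e$.
It suffices to show that~$a_{i-1}((G,F)/e)\le w_{k-1-t}$, with equality when~$G$ is complete multipartite.

Put
$$
W=V(G)\setminus e,\qquad C=\{v_1,\dots,v_{k-1}\}\setminus\{u_1,\dots,u_t\},
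$$
so that~$|C|=k-1-t$.
Let~$K$ be the complete graph on~$W$, and let~$D$ be the set of its edges not contained in~$C$.
By~\eqref{eq:split}, $a_{i-1}(K,D)=w_{k-1-t}$.

Every edge of~$F$ has an end in
$$
W\setminus C=\{u_1,\dots,u_{t-1}\}\cup\{v_{k+1},\dots,v_n\}.
$$
So~$e\cup C$ contains no edge of~$F$, and~$C$ contains no edge of~$F_e$.
Thus~$(G,F)/e\subseteq(K,D)$, and Lemma~\ref{lem:mono} gives the inequality.

If~$G$ is complete multipartite, then every vertex of~$W$ has a neighbor in~$e$, because the ends of~$e$ lie in different parts.
Hence~$G^*_e=K$.
Moreover, each vertex of~$W\setminus C$ is joined to~$e$ by an edge of~$F$: for~$u_s$ with~$s<t$ this edge is~$\{u_s,v_k\}$, and for~$v_\ell$ with~$\ell>k$ it was marked in round~$\ell$.
Therefore~$F_e=D$, and equality holds.
\end{proof}

\begin{example}
Let~$n=6$.
The weights~$(w_0,\dots,w_4)$ are~$(6,6,5,3,0)$ for~$i=2$ and~$(5,5,4,2,0)$ for~$i=3$.
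Taking vertices alternately from the two parts of~$T_2(6)$ gives the back degrees~$0,1,1,2,2,3$, so
$$
a_i(T_2(6))=w_0+2w_1+3w_2+2w_3+w_4.
$$
Thus~$a_2(T_2(6))=39$ and~$a_3(T_2(6))=31$, in agreement with~\cite[Example~5.1]{CYturan}.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix~$r\ge1$ and put~$\delta_k=k-\lceil k/r\rceil$.
Order the vertices of~$T_r(n)$ so that~$v_j$ and~$v_k$ are adjacent exactly when~$j\not\equiv k\pmod r$.
The back degrees are then~$\delta_1,\dots,\delta_n$, and Theorem~\ref{thm:degree} gives
\begin{equation}\label{eq:turan}
a_i(T_r(n))=\sum_{k=1}^n\sum_{t=1}^{\delta_k}w_{k-1-t}
\qquad(n\ge2,\ i\ge1).
\end{equation}

The next lemma is the classical minimum degree proof of Tur\'an's theorem; the degree estimate in it goes back to Zarankiewicz~\cite{Zar}.

\begin{lemma}\label{lem:order}
Every $K_{r+1}$-free graph~$G$ of order~$n\ge1$ has a vertex ordering with~$d_k\le\delta_k$ for all~$k$.
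If~$d_k=\delta_k$ for all~$k$, then~$G\cong T_r(n)$.
\end{lemma}

\begin{proof}
Let~$Q$ be a maximal clique, so that~$|Q|\le r$.
No vertex is adjacent to every member of~$Q$.
Hence some~$q\in Q$ has at least~$\lceil n/r\rceil$ non-neighbors, counting~$q$ itself, and so has degree at most~$\delta_n$.
Set~$v_n=q$ and order~$G-q$ by induction.

Suppose that~$d_k=\delta_k$ for all~$k$.
We show by induction that~$G_k=G[\{v_1,\dots,v_k\}]$ is a copy of~$T_r(k)$, which is clear for~$k=1$.
Let~$G_{k-1}\cong T_r(k-1)$.
Since~$G$ is $K_{r+1}$-free, one of the~$r$ parts of~$G_{k-1}$, possibly an empty one, contains no neighbor of~$v_k$.
This part has at least~$\lfloor(k-1)/r\rfloor$ vertices, while~$v_k$ has exactly~$k-1-\delta_k=\lfloor(k-1)/r\rfloor$ non-neighbors in~$G_{k-1}$.
So it is a smallest part, and~$v_k$ is adjacent to all vertices of the other parts.
Thus~$G_k\cong T_r(k)$.
\end{proof}

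\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two sides agree trivially when~$i=0$ or~$2i>n$, so assume that~$1\le i\le n/2$.
Order~$G$ as in Lemma~\ref{lem:order}.
By Theorem~\ref{thm:degree} and~\eqref{eq:turan},
\begin{equation}\label{eq:gap}
a_i(T_r(n))-a_i(G)\ge\sum_{k=1}^n\sum_{t=d_k+1}^{\delta_k}w_{k-1-t}\ge0.
\end{equation}

If~$G\not\cong T_r(n)$, then~$d_k<\delta_k$ for some~$k$ by Lemma~\ref{lem:order}, and in particular~$r\ge2$.
For any such~$k$, the term~$t=\delta_k$ in~\eqref{eq:gap} is~$w_b$ with
$$
b=\lceil k/r\rceil-1\le\lceil n/2\rceil-1\le n-1-i.
$$
The graph~$S_{n-2,b}$ has at least~$2(i-1)$ vertices, and~$n-2-b\ge i-1$ of them are adjacent to all others.
It therefore has a spanning subgraph~$M$ whose edge set consists of~$i-1$ disjoint edges.
The members of~$\cE(M)$ are the unions of these edges, and by the binomial theorem a union of~$j$ of them has signed $a$-number~$(-1)^j$.
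Lemma~\ref{lem:mono} now gives~$w_b\ge a_{i-1}(M)=1$.
Hence~$a_i(G)<a_i(T_r(n))$.
\end{proof}

\begin{remark}
For~$1\le i\le n/2$, the proof shows that each index~$k$ with~$d_k<\delta_k$ contributes at least~$1$ to~\eqref{eq:gap}.
The same index contributes at most~$n-1$ to~$e(T_r(n))-e(G)=\sum_k(\delta_k-d_k)$.
So we also recover the quantitative form~\cite[Remark~4.4]{CYturan},
$$
a_i(T_r(n))-a_i(G)\ge\frac{e(T_r(n))-e(G)}{n-1}.
$$
\end{remark}

\section{Proof of Theorem~\ref{thm:es}}\label{sec:es}

Here we use one outside result, the classical Erd\H{o}s--Stone theorem~\cite{ES} in the form given by Erd\H{o}s and Simonovits~\cite{ESim}.
It states that if~$H$ has chromatic number~$r+1\ge2$, then the largest number of edges in an $H$-free graph of order~$k$ is~$(1-1/r)\binom k2+o(k^2)$.

\begin{proof}[Proof of Theorem~\ref{thm:es}]
The $r$-colorable graph~$T_r(n)$ is $H$-free, so~$\ex_i(n,H)\ge a_i(T_r(n))$.

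By the result just quoted, there are integers~$\varepsilon_k\ge0$, depending only on~$H$ and~$k$, such that~$\varepsilon_k=o(k)$ and every $H$-free graph of order~$k$ has a vertex of degree at most~$\delta_k+\varepsilon_k$.
Let~$G$ be $H$-free of order~$n\ge2i$.
Repeatedly deleting such a vertex gives an ordering with~$d_k\le\delta_k+\varepsilon_k$ for all~$k$.
By Lemma~\ref{lem:mono}, every weight satisfies
$$
0\le w_b\le a_{i-1}(K_{n-2})=\binom{n-2}{2i-2}|\sa(K_{2i-2})|=O(n^{2i-2}).
$$
Theorem~\ref{thm:degree} and~\eqref{eq:turan} therefore give
$$
a_i(G)-a_i(T_r(n))\le a_{i-1}(K_{n-2})\sum_{k=1}^n\varepsilon_k=o(n^{2i}),
$$
and the right side does not depend on~$G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW}
A.~Bj\"orner and M.~Wachs,
\emph{On lexicographically shellable posets},
Trans. Amer. Math. Soc. \textbf{277} (1983), 323--341.

\bibitem{CD}
M.~Carr and S.~L. Devadoss,
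\emph{Coxeter complexes and graph-associahedra},
Topology Appl. \textbf{153} (2006), 2155--2168.

\bibitem{CP}
S.~Choi and H.~Park,
\emph{A new graph invariant arises in toric topology},
J. Math. Soc. Japan \textbf{67} (2015), 699--720.

\bibitem{CYdecomp}
S.~Choi and Y.~Yoon,
\emph{A decomposition of graph $a$-numbers},
arXiv:2508.06855 (2025).

\bibitem{CYturan}
S.~Choi and Y.~Yoon,
\emph{The graph $a$-Tur\'an theorem},
arXiv:2611.16262 (2026).

\bibitem{ESim}
P.~Erd\H{o}s and M.~Simonovits,
\emph{A limit theorem in graph theory},
Studia Sci. Math. Hungar. \textbf{1} (1966), 51--57.

\bibitem{ES}
P.~Erd\H{o}s and A.~H. Stone,
\emph{On the structure of linear graphs},
Bull. Amer. Math. Soc. \textbf{52} (1946), 1087--1091.

\bibitem{Mantel}
W.~Mantel,
\emph{Problem 28},
Wiskundige Opgaven \textbf{10} (1907), 60--61.

\bibitem{Turan}
P.~Tur\'an,
\emph{On an extremal problem in graph theory} (in Hungarian),
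Mat. Fiz. Lapok \textbf{48} (1941), 436--452.

\bibitem{Zar}
K.~Zarankiewicz,
\emph{Sur les relations sym\'etriques dans l'ensemble fini},
Colloq. Math. \textbf{1} (1947), 10--14.

\bibitem{Zykov}
A.~A. Zykov,
\emph{On some properties of linear complexes} (in Russian),
Mat. Sbornik N.S. \textbf{24(66)} (1949), 163--188.

\end{thebibliography}

\end{document}
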